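# The motivic integral identity from two flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kontsevich–Soibelman integral identity for formal power series, over any field of characteristic zero and in the ring $\mathscr M_k^{\hat\mu}$ itself. The blow-up formula for nearby cycles gives an identity for each standard flip. The integral identity is the difference of two of these identities.

## 1. Introduction

Let $k$ be a field of characteristic zero. For a $k$-variety $T$, let $\mathscr M_T^{\hat\mu}$ be the Grothendieck ring of $T$-varieties with good $\hat\mu$-action, with the class $\mathbb L$ of the affine line inverted. The symbol $\int_T$ denotes restriction to $T$ followed by push-forward to $\mathscr M_k^{\hat\mu}$. Let $x,y,z$ be tuples of $a,b,c$ variables.

**Theorem.** *Let $f\in k[[x,y,z]]$ satisfy $f(0,0,0)=0$ and $f(tx,y,z)=f(x,ty,z)$. Put $\tilde f(z)=f(0,0,z)$. Then $f\in k[x][[y,z]]$, and*
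$$\int_{\mathbb A^a}\mathscr S_f=\mathbb L^{a}\,\mathscr S_{\tilde f,0}\qquad\text{in }\mathscr M_k^{\hat\mu}.$$

Here $\mathscr S_f$ is the motivic nearby cycle of $f$, and $\mathscr S_{\tilde f,0}$ is the motivic Milnor fibre of $\tilde f$. Their definition is recalled in §2.

### Previous results

The identity was conjectured by Kontsevich and Soibelman [KS, §4.4]. For polynomials, it was proved by:

- Lê [Le], for algebraically closed $k$ and in a further localization of $\mathscr M_k^{\hat\mu}$, using Hrushovski–Kazhdan integration;
- Nicaise and Payne [NP], when $k$ contains all roots of unity, using that theory and a tropical Fubini theorem;
- Lê and Nguyen [LN1], for every $k$, using equivariant integration on arc spaces.

Bu [Bu] gave a geometric proof for algebraic functions over algebraically closed fields. It uses weighted blow-ups and nearby cycles on stacks, in rings where $(\mathbb L-1)$-torsion is killed. Ivorra and Pham obtained versions in motivic homotopy theory from hyperbolic localization; see [Ph]. The papers [NP, Bu, Ph] also allow weights other than $\pm1$, which do not occur in the original conjecture and are not treated here.

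The theorem as stated, for formal series, is due to Nguyen [Ng]. His is the only earlier proof of it that I know. It dominates any two formal models of a special rigid variety by a third, using de Jong's descent theory. It then constructs a volume homomorphism on a Grothendieck ring of rigid varieties and proves a Fubini theorem for it.

### What is new

The contribution of this paper is a simpler proof of the full theorem. Apart from standard scheme theory, it uses only resolution of singularities and the resolution formula that defines the two sides. Beyond that definition it uses no motivic integration or rigid geometry. It needs no Fubini theorem, polyhedral computation, stack or equivariant resolution, and no result proved in [Ng].

The argument is as follows. The function $f$ lives on both sides of a standard flip, and the blow-up formula compares its nearby cycles on the two sides. Now add one more $x$-variable, on which $f$ does not depend. The contribution of one side is unchanged. The contribution of the other changes by exactly $\int_{\mathbb A^a}\mathscr S_f-\mathbb L^a\mathscr S_{\tilde f,0}$, which must therefore vanish.

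For functions on varieties, the blow-up formula is due to Bittner [Bi, Lemma 7.5]. We prove the formal case in §3 along similar lines. The flip identity (Proposition 4) is a motivic form of the second Behrend function identity of Joyce and Song [JS, Theorem 5.11], whose proof also uses a blow-up. Jiang [Ji] deduced that motivic form from the integral identity, for polynomials and in a localized ring. We prove it directly and reverse the implication. The extra variable is in the spirit of Thaddeus's master space [Th].

## 2. Definitions and quoted results

The hypothesis says that every monomial $x^\alpha y^\beta z^\gamma$ of $f$ has $|\alpha|=|\beta|$. Hence $f\in k[x][[y,z]]$, and every monomial of $f$ is a product of factors $x_iy_j$ and $z_l$. Choosing one such factorization for each monomial gives a series
$$F\in A:=k[[w,z]],\qquad w=(w_{ij})_{1\le i\le a,\ 1\le j\le b},$$
such that
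$$F(0,0)=0,\qquad f=F(x\otimes y,z),\qquad \tilde f=F(0,z).$$

All schemes in §§2–3 are quasi-projective over $A$, hence excellent, and all morphisms are over $A$. For such a scheme $X$, let $X^*$ be the open subscheme where $F$ is invertible. Let $X_0$ be the reduced fibre over the closed point of $\operatorname{Spec}A$. It is a $k$-variety. Pull-backs and push-forwards of classes always refer to the induced maps between these fibres.

### 2.1. Resolutions

Call $Y$ *monomial* if it is regular and $F$ defines a divisor with simple normal crossings (snc) support. This means that in each local ring $\mathcal O_{Y,p}$,
$$F=u\,s_1^{N_1}\cdots s_r^{N_r},\tag{1}$$
where $u$ is a unit, $N_i\geq1$, and $s_1,\dots,s_r$ are part of a regular system of parameters. A *resolution* of $X$ is a proper morphism $Y\to X$ which is an isomorphism over $X^*$, with $Y$ monomial.

We use Hironaka's theorem in the following form.

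**Resolution of singularities** ([Te, Theorems 1.1.11 and 1.1.9]). *Let $X$ be a Noetherian quasi-excellent $\mathbb Q$-scheme and $Z\subset X$ a closed subscheme.*

**(R1)** *After a sequence of blow-ups with centres over $Z\cup X_{\rm sing}$, the scheme is regular and the pull-back of $Z$ is a divisor with snc support.*

**(R2)** *Suppose that $X$ is regular and $D\subset X$ is an snc divisor. There is a sequence of blow-ups, with centres over the points where $Z$ fails to be regular or to have snc with $D$, with the following properties. The resulting scheme is regular. The preimage of $D$ and the exceptional divisors together form an snc divisor. The strict transform of $Z$ is regular and has snc with this divisor.*

In particular, $X$ has a resolution whenever $X^*$ is regular: apply (R1) to the closure of $X^*$ and its subscheme $F=0$.

### 2.2. Nearby cycles

Let $Y$ be monomial. Let $Y_{r,N}\subset Y_0$ be the locally closed set of points at which (1) has exactly $r$ parameters $s_i$ and $\gcd(N_1,\dots,N_r)=N$. The local equations $u\xi^N=1$ define a $\mu_N$-torsor $\widetilde Y_{r,N}\to Y_{r,N}$. They glue because replacing the $s_i$ by unit multiples $v_is_i$ replaces $\xi$ by $\xi\prod v_i^{N_i/N}$. Following Denef and Loeser [DL], put
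$$\sigma(Y)=\sum_{r,N\ge1}(1-\mathbb L)^{r-1}\,[\widetilde Y_{r,N}]\ \in\mathscr M_{Y_0}^{\hat\mu}.\tag{2}$$
This is the usual sum $\sum_I(1-\mathbb L)^{|I|-1}[\widetilde E_I^\circ]$, with its terms grouped.

The terms of the theorem are defined as follows. See [Ni, §7], and [LN2, §4] for the $\hat\mu$-action.

**Definition of the two sides.** *A generically smooth special formal $k[[\varpi]]$-scheme $\mathfrak X$ has a motivic volume $\mathrm{MV}(\mathfrak X)\in\mathscr M^{\hat\mu}_{\mathfrak X_0}$. It equals $h_!\sigma(\mathfrak Y)$ for every proper morphism $h\colon\mathfrak Y\to\mathfrak X$ which is an isomorphism on generic fibres, with $\mathfrak Y$ monomial. Here $\varpi$ replaces $F$ in (1) and (2). One sets*
$$\mathscr S_f=\mathrm{MV}(\operatorname{Spf}k[x][[y,z]]),\qquad \mathscr S_{\tilde f,0}=\mathrm{MV}(\operatorname{Spf}k[[z]]),$$
*with $\varpi\mapsto f$ and $\varpi\mapsto\tilde f$ respectively. The zero function has volume zero.*

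We translate this once into the language of schemes. Let $X$ be regular, $T\subset X_0$ closed, and $h\colon Y\to X$ a resolution. The completion $\widehat X_T$, with $\varpi\mapsto F$, is a regular special formal scheme. It is generically smooth because the characteristic is zero.

We may discard the components of $X$ on which $F=0$. Then $h$ is projective and birational, so it is locally the blow-up of an ideal [Li, Theorem 8.1.24]. Since $X$ is regular, we may remove the divisorial part of this ideal. The remaining ideal is trivial on $X^*$, so it contains a power of $F$. The completion of $h$ over $T$ is thus locally an admissible blow-up, and is an isomorphism on generic fibres [Ni, §2]. Completion preserves (1). Therefore the class
$$S(X):=h_!\,\sigma(Y)\in\mathscr M_{X_0}^{\hat\mu}$$
satisfies
$$S(X)|_T=\mathrm{MV}(\widehat X_T).\tag{3}$$
Taking $T=X_0$ shows that $S(X)$ is independent of the resolution. In particular, $S(Y)=\sigma(Y)$ when $Y$ is monomial.

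## 3. The blow-up formula

Let $Y$ be monomial and $Y'$ regular. Call $g\colon Y'\to Y$ *transverse* if, for every $p\in Y'$, the elements $s_1,\dots,s_r$ of (1) at $g(p)$ pull back to part of a regular system of parameters at $p$. Smooth morphisms are transverse.

**Lemma 1.** *If $g\colon Y'\to Y$ is transverse, then $Y'$ is monomial and $\sigma(Y')=g^*\sigma(Y)$.*

*Proof.* The pull-back of (1) is again an expression of the form (1), with the same exponents and with unit $g^*u$. So the strata and torsors of $Y'$ are the pull-backs of those of $Y$. ∎

**Lemma 2.** *Let $X$ be regular.*

*(a) If $g\colon X'\to X$ is smooth, then $S(X')=g^*S(X)$.*

*(b) Let $X_1,X_2$ be regular and proper over $X$, with $X_1^*\cong X_2^*$ over $X$. Then $S(X_1)$ and $S(X_2)$ have the same push-forward to $X_0$.*

*Proof.* (a) Let $Y\to X$ be a resolution. By Lemma 1, $Y\times_XX'\to X'$ is a resolution and $\sigma(Y\times_XX')$ is the pull-back of $\sigma(Y)$. Now use that push-forward commutes with base change.

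(b) Let $\Gamma\subset X_1\times_XX_2$ be the closure of the graph of the isomorphism. Then $\Gamma^*\cong X_1^*$ is regular, so $\Gamma$ has a resolution $Y$. This is also a resolution of both $X_1$ and $X_2$. Both classes in question are therefore the push-forward of $\sigma(Y)$. ∎

**Lemma 3.** *Let $X$ be regular and $Z\subset X$ a regular closed subscheme. Let $\beta\colon B\to X$ be the blow-up along $Z$, with exceptional divisor $E$. For every closed $T\subset Z_0$,*
$$\int_TS(X)-\int_TS(Z)=\int_{\beta^{-1}T}S(B)-\int_{\beta^{-1}T}S(E).$$

*Proof.* Take a resolution of $X$. On it, apply (R2) to the reduced divisor $F=0$ and the closure of $Z^*$. All centres lie over $F=0$, so the result is another resolution $Y\to X$. The closure $C$ of $Z^*$ in $Y$ is regular, has snc with the divisor $F=0$, and has no component inside that divisor. Hence $C\to Y$ is transverse.

Let $Y'\to Y$ be the blow-up along $C$, with exceptional divisor $C'$. Both $Y'$ and $C'$ are regular. Since $C'\to C$ is smooth, $C'\to Y$ is transverse. The map $Y'\to Y$ is transverse too. Away from $C'$ it is an open immersion. At a point of $C'$, the $s_i$ are linearly independent in the cotangent space of $C'$, hence in that of $Y'$.

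We have $Y'_0\setminus C'_0\cong Y_0\setminus C_0$. So Lemma 1 gives, after push-forward to $Y_0$,
$$\sigma(Y)-\sigma(C)=[Y_0\setminus C_0]\cdot\sigma(Y)=[Y'_0\setminus C'_0]\cdot\sigma(Y)=\sigma(Y')-\sigma(C').$$
The schemes $Y,C,Y',C'$ are proper over $X$. Over $X^*$ they are isomorphic to $X,Z,B,E$ respectively. So Lemma 2(b) gives, after push-forward to $X_0$,
$$S(X)-S(Z)=S(B)-S(E).$$
Apply $\int_T$. ∎

## 4. Proof of the theorem

From now on we work with smooth quasi-projective $k$-varieties $V$ equipped with a morphism to $\operatorname{Spec}k[w,z]$. The homomorphism $k[w,z]\to A$ is flat with geometrically regular fibres. Hence the base change $V_A$ is regular, and its formation commutes with blow-ups. Base change does not alter the fibre over the origin, or the completion along a closed subset of that fibre. We write $S(V)$ for $S(V_A)$, and apply Lemmas 2 and 3 directly to such varieties.

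Equip $\mathbb A^{a+b+c}$ with the map $(x,y,z)\mapsto(x\otimes y,z)$, and $\mathbb A^c$ with the map $z\mapsto(0,z)$. By (3),
$$S(\mathbb A^{a+b+c})|_{\mathbb A^a}=\mathscr S_f,\qquad S(\mathbb A^c)=\mathscr S_{\tilde f,0},\tag{4}$$
where $\mathbb A^a=\{y=z=0\}$. If $ab=0$, the theorem follows from Lemma 2(a) for the projection $\mathbb A^{a+b+c}\to\mathbb A^c$. So assume $a,b\geq1$.

### 4.1. One flip

Put $H=k^a$ and $W=k^b$, so that the $w_{ij}$ are the coordinates on $H\otimes W$. Let $U$ be a nonzero finite-dimensional vector space with a linear map $\pi\colon U\to H$. We also write $\pi$ for the induced map $U\otimes W\to H\otimes W$.

With $\ell\in\mathbb P(U)$ and $m\in\mathbb P(W)$ ranging over lines, and $z\in\mathbb A^c$, define
$$P_U=\{(\ell,v,z): v\in\ell\otimes W\},\qquad Q_U=\{(m,v,z): v\in U\otimes m\}.$$
These are vector bundles over $\mathbb P(U)\times\mathbb A^c$ and $\mathbb P(W)\times\mathbb A^c$. We map both to $\operatorname{Spec}k[w,z]$ by $(\pi v,z)$. We regard $\mathbb P(U)\subset P_U$ and $\mathbb P(W)\subset Q_U$ as the loci $v=0,\ z=0$.

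**Proposition 4.** *In $\mathscr M_k^{\hat\mu}$,*
$$\int_{\mathbb P(U)}S(P_U)-[\mathbb P(U)]\,\mathscr S_{\tilde f,0}=\int_{\mathbb P(W)}S(Q_U)-[\mathbb P(W)]\,\mathscr S_{\tilde f,0}.\tag{5}$$

*Proof.* The blow-up of a vector bundle along its zero section is the tautological line bundle over its projectivization. The lines in $\ell\otimes W$ are the $\ell\otimes m$ with $m\in\mathbb P(W)$, and symmetrically for $U\otimes m$. So the blow-ups of $P_U$ and of $Q_U$ along their zero sections are both equal to
$$B=\{(\ell,m,v,z):v\in\ell\otimes m\}.$$
They have the same exceptional divisor $E=\{v=0\}$. The preimages of $\mathbb P(U)$ and $\mathbb P(W)$ are also the same, namely $G=\{v=0,\ z=0\}$.

By Lemma 2(a) and (4), the class $S$ of either zero section is the pull-back of $\mathscr S_{\tilde f,0}$. Lemma 3 now shows that both sides of (5) equal $\int_GS(B)-\int_GS(E)$. ∎

### 4.2. The difference of two flips

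We use (5) for $H$, with $\pi$ the identity, and for $U=k\oplus H$, with $\pi$ the projection. Then $\mathbb P(U)=\mathbb P(H)\sqcup\mathbb A^a$. Each of the following three maps is a smooth morphism over $\operatorname{Spec}k[w,z]$, so Lemma 2(a) applies to it.

**(i)** The map $Q_U\to Q_H$, $(m,v,z)\mapsto(m,\pi v,z)$, is a surjection of vector bundles. It is the identity on $\mathbb P(W)$. Hence
$$\int_{\mathbb P(W)}S(Q_U)=\int_{\mathbb P(W)}S(Q_H).$$

**(ii)** On the open subset of $P_U$ where $\ell\neq k\oplus0$, consider the map $(\ell,v,z)\mapsto(\pi\ell,\pi v,z)$ to $P_H$. Since $\pi\colon\ell\to\pi\ell$ is an isomorphism, this map is a base change of the smooth linear projection $\mathbb P(U)\setminus\{k\oplus 0\}\to\mathbb P(H)$. It is the identity on $\mathbb P(H)$. Hence
$$\int_{\mathbb P(H)}S(P_U)=\int_{\mathbb P(H)}S(P_H).$$

**(iii)** The map $(x,y,z)\mapsto\big(k\cdot(1,x),\ (1,x)\otimes y,\ z\big)$ identifies $\mathbb A^{a+b+c}$ with the open subset of $P_U$ where $\ell\not\subset H$. It satisfies $\pi v=x\otimes y$. Hence, by (4),
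$$\int_{\mathbb P(U)\setminus\mathbb P(H)}S(P_U)=\int_{\mathbb A^a}\mathscr S_f.$$

Subtract (5) for $H$ from (5) for $U$. By (i), the right-hand sides cancel. By (ii), (iii) and $[\mathbb P(U)]-[\mathbb P(H)]=\mathbb L^a$, what remains is
$$\int_{\mathbb A^a}\mathscr S_f-\mathbb L^a\,\mathscr S_{\tilde f,0}=0.$$
This proves the theorem. ∎
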